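\documentclass[aps,nofootinbib,preprint]{revtex4}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\fg}{\mathfrak{g}}
\begin{document}
\title{Residues of bosonic string scattering amplitudes beyond the Lauricella functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all algebraic relations among the $n$-point Koba-Nielsen (KN) integrals which make up the tree-level open bosonic string scattering amplitudes (SSA) of arbitrary string states. We show that the Galois group of their recurrence relations is $GL((n-3)!,\CC)$. For $n\geq5$, a basis of $(n-3)!$ of them is algebraically independent over the Gamma functions, the Lauricella SSA and all Euler integrals with fewer than $n-3$ integrations. In addition, we show that in a channel with $m$ legs on one side, every residue of every SSA is a linear combination, with rational coefficients, of the KN residues at the lowest $(m-2)!(n-m-2)!$ mass levels, and that this number cannot be lowered. A nonzero residue has a finite expression in the Lauricella SSA if and only if $m\leq3$ and $n-m\leq3$.
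\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The string spectrum contains particles of arbitrarily high mass and spin, and it has long been expected that their string scattering amplitudes (SSA) are tied together by a large symmetry \cite{Gross}. The simplest evidence comes from four points, where tree-level SSA are multiples of the Veneziano amplitude. It is natural to ask for the complete list of such relations for any number of legs.

Lai, Lee and Yang wrote the $4$-point SSA in terms of the Lauricella functions $F_D^{(K)}$ \cite{LLY1}. The recurrence relations of an associated $SL(K+3,\CC)$ group reduce these Lauricella SSA (LSSA) to one amplitude \cite{LLY2}. In \cite{LLY,LLY3} they calculated the residues of all $n$-point Koba-Nielsen (KN) amplitudes and argued, by repeated on-shell recursion, that the residues of all SSA can be expressed through the LSSA. They also found an iteration relation for the integrands of the residues. Each further recursion step, however, introduces an infinite sum. It was left open whether these sums can be avoided, how many residues are independent, and whether the amplitudes obey further relations.

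Much is known about the \textit{linear} relations. Integration by parts reduces the $n$-point integrals to $(n-3)!$ of them \cite{Aomoto,MSS,Mizera}. The resulting difference equations were studied recently in \cite{KS,MPR}, and their connection with the scattering equations in \cite{MT,KS}. Arkani-Hamed, Figueiredo and Remmen wrote massive residues as sums of products of shifted lower point amplitudes, with a number of terms which grows with the level \cite{AFR}. New infinite series for the amplitudes were given in \cite{AFR,GJK}. The closest results on the \textit{absence} of relations that we know concern the function ${}_3F_2(1)$, which is the case $n=5$. Wimp showed that it cannot be represented by Gamma functions \cite{Wimp}, and Ebisu and Iwasaki proved the uniqueness of its three-term relations \cite{EI}.

In this paper, we will settle these questions for all $n$, including nonlinear relations. Our results are the following.
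\begin{enumerate}
\item In the channel $(1\cdots m|m+1\cdots n)$, the KN residues at the lowest $(m-2)!(n-m-2)!$ levels form a basis for the residues of all SSA at all levels.
\item The Galois group of the $n$-point recurrence relations is $GL((n-3)!,\CC)$.
\item For $n\geq5$, consider the square matrix formed by $(n-3)!$ basis integrals in $(n-3)!$ orderings. The known formula for its determinant generates all polynomial relations among its entries. This remains true if the coefficients may contain arbitrary Euler integrals with fewer than $n-3$ integrations.
\item A nonzero residue has a finite expression in the LSSA exactly when both subamplitudes have at most four legs. In all other cases the infinite sums of \cite{LLY} cannot be removed.
\end{enumerate}
The group in the second result plays a different role from $SL(K+3,\CC)$. The latter generates recurrence relations, while the Galois group acts on their solutions and preserves every algebraic relation among them. A large Galois group therefore excludes hidden relations.

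Our method adapts ideas from the study of convolution groups. These are the Mellin transform of \cite{LS,GL}, the use of sets with distinct pairwise ratios (Sidon sets) and of Goursat's lemma \cite{Katz,FFK}, and the use of the monodromy of critical points \cite{Kramer}. The input specific to string theory is a property of pairs of solutions of the scattering equations, which we prove below.

The paper is organized as follows. In section II, we review the KN integrals and the LSSA and state the known facts which we use. In section III, we construct an explicit basis, first for four and five points and then for all $n$. In section IV, we derive the relations among residues. In section V, we calculate the Galois group and prove the last two results. Section VI contains a conclusion and open questions, and two technical lemmas are proved in the appendix.

\section{The KN integrals and the Lauricella string scattering amplitudes}

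In this section we fix the notation. We choose the gauge $(z_1,z_{n-1},z_n)=(0,1,\infty)$ and put
\begin{equation}
\ell_{ij}=z_j-z_i,\qquad s_{ij}=k_i\cdot k_j,\qquad 1\leq i<j\leq n-1,\quad (i,j)\neq(1,n-1).
\end{equation}
We will use the three integers
\begin{equation}
p=n-3,\qquad d=\frac{n(n-3)}{2},\qquad r=(n-3)!.
\end{equation}
Throughout the paper the $d$ invariants $s=(s_{ij})$ are independent complex variables. In $26$ dimensions this is no restriction for $n\leq27$.

Let $Y\subset\CC^p$ be the set of $z=(z_2,\dots,z_{n-2})$ where no $\ell_{ij}$ vanishes. We write $\ell^s=\prod\ell_{ij}^{s_{ij}}$. For a linear combination $\varphi$ of monomials $\ell^a$ with $a\in\ZZ^d$, we define
\begin{equation}
\langle\varphi\rangle=\int_\Delta d^pz\,\ell^s\varphi,\qquad \Delta=\{0<z_2<\cdots<z_{n-2}<1\}.
\label{KN}
\end{equation}
The integral converges for large $\operatorname{Re}s_{ij}$ and continues meromorphically to $\CC^d$ \cite{BVZ}. The KN amplitude is $A_n(s)=\langle1\rangle$, and $\langle\ell^a\rangle=A_n(s+a)$.

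By Wick's theorem, with leg $n$ taken as the bra state, the SSA of arbitrary string states has the form of Eq.(\ref{KN}). The coefficients of $\varphi$ are polynomials in the scalar products of polarizations and momenta. This is the shifting principle of \cite{LLY}. Whenever we regard an SSA as a function of $s$, we take these scalar products to be algebraic functions of $s$, as they are in the usual polarization bases.

Let $\FF=\CC(s)$ be the field of rational functions, $\bar\FF$ its algebraic closure, and $\sigma_a$ the shift $f(s)\mapsto f(s+a)$. A \textit{module} will mean a finite dimensional vector space over $\FF$ with an action of the shifts such that $\sigma_a(cv)=\sigma_a(c)\sigma_a(v)$ for $c\in\FF$. Our main object is
\begin{equation}
V=\text{span over $\FF$ of the functions }A_n(s+a),\quad a\in\ZZ^d.
\end{equation}
With $W_i=\partial\log\ell^s/\partial z_i$, integration by parts gives the recurrence relations
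\begin{equation}
\langle\partial_i\psi+W_i\psi\rangle=0,\qquad i=2,\dots,n-2.
\label{IBP}
\end{equation}
We quote two known facts \cite{Aomoto,CHY}. Both also follow from Theorem 1.2 of \cite{MT} and the count of critical points used there, since $|\chi(Y)|=r$.

(F1) The span over $\FF$ of the monomials $\ell^a$, modulo the expressions $\partial_i\psi+W_i\psi$, has dimension $r$. In particular $\dim V\leq r$.

(F2) The scattering equations $W_i=0$ have exactly $r$ solutions $z^{(1)},\dots,z^{(r)}$ in $Y$ over $\bar\FF$. We call them the saddles.

We next specify what a finite expression is. A $k$-fold \textit{Euler integral} is the meromorphic continuation of
\begin{equation}
E(\nu)=\int_\gamma d^kt\,f_1(t)^{\nu_1}\cdots f_l(t)^{\nu_l}.
\label{Euler}
\end{equation}
Here the $f_j$ are fixed polynomials which include $t_1,\dots,t_k$, and $\gamma$ is a fixed contour on which integration by parts gives no boundary terms. The general form of (F1) is the following \cite{LS,MT}.

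(F3) The integer translates of $E$ span a finite dimensional space over $\CC(\nu)$.

For $q\geq1$, we define $\LL_q$ to be the field of meromorphic functions generated by $\FF$, the exponentials of linear functions of $s$, the functions $\Gamma(\lambda(s))$, and the functions $E(\lambda(s))$ with $k\leq q$. Here $\lambda$ runs over all affine maps with rational linear part and arbitrary complex constant part, whose image is not contained in the polar set.

For example, $\LL_q$ contains all KN amplitudes with at most $q+3$ legs at such arguments. By the integral representation
\begin{equation}
B(\alpha,\gamma-\alpha)F_D^{(K)}(\alpha;\beta;\gamma;x)=\int_0^1dt\,t^{\alpha-1}(1-t)^{\gamma-\alpha-1}\prod_{j=1}^K(1-x_jt)^{-\beta_j},
\label{FD}
\end{equation}
$\LL_1$ contains the Lauricella functions with any $K$, constant $x_j$, and parameters $(\alpha,\beta,\gamma)=\lambda(s)$. In the LSSA the $x_j$ depend algebraically on the kinematics, but all $\beta_j$ are nonpositive integers \cite{LLY1}. Eq.(\ref{FD}) is then a Beta function times an algebraic function. So every finite algebraic expression in the LSSA is algebraic over $\LL_1$.

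\section{A basis for the Koba-Nielsen amplitudes}

In this section, we will show that shifts of the single invariant $s_{12}$ generate all SSA. We write
\begin{equation}
A^{(j)}=\langle z_2^j\rangle=A_n(s+je_{12}),
\end{equation}
where $e_{12}$ is the unit vector in the direction of $s_{12}$.

\subsection{The Veneziano amplitude}

For $n=4$ we have $A_4=B(s_{12}+1,s_{23}+1)$ and
\begin{equation}
A^{(1)}=\frac{s_{12}+1}{s_{12}+s_{23}+2}\,A^{(0)}.
\end{equation}
Thus $V$ has dimension one. In the hard scattering limit the coefficient becomes $s_{12}/(s_{12}+s_{23})$, which is the position of the saddle.

\subsection{The five-point KN amplitude}

For $n=5$ we put $x=z_2$. The inner integral $I(x)=\int_x^1dy\,y^{s_{13}}(y-x)^{s_{23}}(1-y)^{s_{34}}$ obeys the hypergeometric equation
\begin{equation}
x(1-x)I''+\left[(s_{23}+s_{34})x-(s_{13}+s_{23})(1-x)\right]I'-s_{23}(s_{13}+s_{23}+s_{34}+1)I=0.
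\end{equation}
We multiply by $x^{s_{12}+1}(1-x)^{s_{24}+1}$ and integrate by parts to get $\langle Q(z_2)\rangle=0$, where
\begin{align}
Q(x)&=(s_{12}+1)(s_{12}+s_{13}+s_{23}+2)(1-x)^2\nonumber\\
&\quad+(s_{24}+1)(s_{23}+s_{24}+s_{34}+2)x^2-\kappa\,x(1-x),\\
\kappa&=2(s_{12}+2)(s_{24}+2)+(s_{13}+s_{23})(s_{24}+2)\nonumber\\
&\quad+(s_{23}+s_{34})(s_{12}+2)+s_{23}(s_{13}+s_{23}+s_{34}+1).
\end{align}
This is a recurrence relation of second order in $s_{12}$, and there are now two saddles. To treat all $n$, we need to know how two different saddles are related.

\subsection{Pairs of saddles}

Let $n\geq5$ and let $z\neq w$ be two points of $Y$, over $\CC$ or $\bar\FF$. Consider the $n-1$ distinct points $P_i=(z_i,w_i)$ in the plane. We have $P_1=(0,0)$ and $P_{n-1}=(1,1)$, and at least one $P_i$ lies off the diagonal. We use the following elementary fact, which is familiar from the rigidity of plane frameworks.

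\medskip
\textit{Slope lemma}: Let $Q_1,\dots,Q_{n-1}$ be vectors with $Q_1=Q_{n-1}=0$. If $Q_j-Q_i$ is a multiple of $P_j-P_i$ for all $i<j$, then all $Q_i=0$.
\medskip

Indeed, if $P_i$ is off the diagonal, then $Q_i$ is a multiple of both $P_i-P_1$ and $P_i-P_{n-1}$, so it vanishes. If $P_j$ is on the diagonal with $1<j<n-1$, choose $P_i$ off the diagonal. Then $Q_j=Q_j-Q_i$ is a multiple of both $P_j-P_1$ and $P_j-P_i$, so it vanishes too.

For $\mu\neq\nu$, we define the vector of ratios
\begin{equation}
\chi_{\mu\nu}=\left(\ell_{ij}(z^{(\mu)})/\ell_{ij}(z^{(\nu)})\right)_{ij}\in(\bar\FF^{\ast})^d.
\end{equation}

\textit{Pair lemma}: For $n\geq5$ the following hold.

(a) $\operatorname{Gal}(\bar\FF/\FF)$ acts transitively on ordered pairs of distinct saddles.

(b) The $2p$ coordinates of two distinct saddles are algebraically independent over $\CC$.

(c) The $r(r-1)$ vectors $\chi_{\mu\nu}$ differ from each other and from $(1,\dots,1)$. The components of each generate a field of transcendence degree $2p$ over $\CC$.
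\medskip

To prove this, we consider the variety
\begin{equation}
\mathcal{X}=\{(z,w,s):\ z,w\in Y,\ z\neq w,\ W_i(z,s)=W_i(w,s)=0\text{ for all }i\}.
\end{equation}
For fixed $z\neq w$ these are $2p$ linear equations for $s$. Suppose that $\sum v_iW_i(z,s)=\sum v_i'W_i(w,s)$ identically in $s$, and set $v_i=v_i'=0$ for $i=1,n-1$. The coefficient of $s_{ij}$ gives
\begin{equation}
\frac{v_j-v_i}{z_j-z_i}=\frac{v_j'-v_i'}{w_j-w_i}.
\end{equation}
The slope lemma with $Q_i=(v_i,v_i')$ shows that $v=v'=0$. So the $2p$ equations are independent for \textit{every} pair $z\neq w$. Hence $\mathcal{X}$ is a vector bundle of rank $d-2p$ over $Y\times Y$ minus the diagonal, and it is irreducible of dimension $d$.

Each point $(z^{(\mu)},z^{(\nu)},s)$ has transcendence degree $d$ and is therefore a generic point of $\mathcal{X}$. Two generic points with the same $s$ are conjugate over $\FF$, which gives (a). A generic point of $\mathcal{X}$ projects to a generic point of $Y\times Y$, which gives (b).

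Finally, suppose that two pairs $z\neq w$ and $z'\neq w'$ give the same ratios $\ell_{ij}(z)/\ell_{ij}(w)$. The slope lemma with $Q_i=P_i'-P_i$ shows that the pairs coincide. So the ratio map is injective and its image has dimension $2p$. It does not take the value $(1,\dots,1)$, because $\ell_{1j}=z_j$. Together with (b), this gives (c) and completes the proof.

\subsection{The $n$-point KN amplitude}

We first record the hard scattering limit of Eq.(\ref{KN}). If all $s_{ij}>0$, the function $\log\ell^s$ is strictly concave on $\Delta$ and tends to $-\infty$ at the boundary. It thus has a unique maximum $z^+(s)$, which is a saddle. Since $\varphi\,\ell^{t_0s}$ is bounded for large $t_0$, Laplace's method gives
\begin{equation}
\lim_{t\to\infty}\frac{\langle\varphi\rangle(ts)}{\langle1\rangle(ts)}=\varphi(z^+(s))
\label{Laplace}
\end{equation}
for $\varphi$ with constant coefficients. The same argument applies to each of the $r$ simplices $\Delta_\rho$ obtained from $\Delta$ by permuting $z_2,\dots,z_{n-2}$. By (F2), for generic positive $s$ the saddles are exactly these $r$ maxima, one in each simplex.

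The degree of $c\in\FF$ is the degree of its numerator minus that of its denominator. We call $c$ \textit{bounded} if $\deg c\leq0$. Its \textit{hard limit} is then $\bar c(s)=\lim_{t\to\infty}c(ts)$. Note that $\sigma_a(c)/c$ has hard limit $1$ for every $c\neq0$.

\medskip
\textit{Basis theorem}: The functions $A^{(0)},\dots,A^{(r-1)}$ form a basis of $V$. If $\varphi$ has constant coefficients and $\langle\varphi\rangle=\sum_jc_jA^{(j)}$, then all $c_j$ are bounded and
\begin{equation}
\varphi(z^{(\mu)})=\sum_{j=0}^{r-1}\bar c_j\,(z_2^{(\mu)})^j,\qquad\mu=1,\dots,r.
\label{interp}
\end{equation}

A similar passage from saddles to bases of twisted cohomology was established in \cite{MT}. We give a direct proof for the functions themselves. Suppose that $\sum c_jA^{(j)}=0$ with the $c_j$ not all zero, and rescale so that their largest degree is zero. Eq.(\ref{Laplace}) gives $\sum\bar c_j(z_2^+)^j=0$ for generic positive $s$. By part (a) of the pair lemma, this identity holds for every saddle. By part (b), the $r$ values $z_2^{(\mu)}$ are distinct. So all $\bar c_j$ vanish, which is a contradiction. By (F1), the $A^{(j)}$ form a basis.

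Now expand $\langle\varphi\rangle$ in this basis. If the largest degree $D$ of the $c_j$ were positive, we could divide by $s_{12}^D$ and reach the same contradiction. So the $c_j$ are bounded, and Eq.(\ref{Laplace}) with part (a) gives Eq.(\ref{interp}). This completes the proof.

As a result, every $n$-point SSA, whatever the masses and spins, is a single integral $\langle P(z_2)\rangle$ with a polynomial $P$ of degree less than $(n-3)!$. After factorizing $P$, this is an $n$-point version of Eq.(\ref{FD}) with all $\beta_j=-1$ and $K\leq(n-3)!-1$.

We define the shift matrices by $\sigma_aA^{(j)}=\sum_iA^{(i)}(C_a)_{ij}$. Both $C_a$ and its inverse $\sigma_a(C_{-a})$ are bounded. With the Vandermonde matrix $T_{\mu j}=(z_2^{(\mu)})^j$, Eq.(\ref{interp}) gives
\begin{equation}
T\bar C_aT^{-1}=\operatorname{diag}\left(\ell^a(z^{(1)}),\dots,\ell^a(z^{(r)})\right).
\label{diag}
\end{equation}
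We call the basis in which $\bar C_a$ takes this form the \textit{saddle basis}. Its vectors are permuted by $\operatorname{Gal}(\bar\FF/\FF)$ in the same way as the saddles.

\section{Finite relations among residues}

We now consider the channel $(1\cdots m|m+1\cdots n)$ with $2\leq m\leq n-2$. We put $z_j=ux_j$ for $j\leq m$, with $x_m=1$, and $z_i=y_i$ for $i>m$. The integral over $u$ produces a pole of level $M$ at
\begin{equation}
\sum_{i<j\leq m}s_{ij}+m-1+M=0.
\label{pole}
\end{equation}
Its residue is \cite{LLY,AFR}
\begin{equation}
R^M_{m+1,n-m+1}=\langle\langle F_M\rangle_L\rangle_R,\qquad
\sum_{M\geq0}F_Mu^M=\prod_{2\leq j\leq m<i\leq n-1}\left(1-u\frac{x_j}{y_i}\right)^{s_{ji}}.
\label{res}
\end{equation}
Here $\langle\ \rangle_L$ is the $(m+1)$-point integral in the $x_j$. Its invariants $s^L$ are the $s_{ij}$ with $i<j\leq m$, other than $s_{1m}$. Similarly, $\langle\ \rangle_R$ is the $(n-m+1)$-point integral in the $y_i$, with the exchanged state at $y=0$. Its invariants $s^R$ are the $s_{ij}$ with $m<i<j$ and the sums $\sum_{j\leq m}s_{ji}$ with $m<i\leq n-2$.

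We denote by $c$ the mixed invariants $s_{ji}$ which appear in $F_M$. Eq.(\ref{pole}) fixes $s_{1m}$, and $(s^L,s^R,c)$ are independent coordinates on the pole. We regard residues at all levels as functions of these same coordinates.

For the Veneziano amplitude, Eq.(\ref{res}) gives $R^M_{3,3}=(-s_{23})_M/M!$. For $R^M_{3,4}$, $R^M_{4,3}$ and $R^M_{4,4}$, each level is a rational multiple of the level $M=0$, by the recurrence relations of the Beta function. The first new case is $R^M_{3,5}$ at six points, where two levels are needed. The general statement is the following.

\medskip
\textit{Residue theorem}: Let $h=(m-2)!(n-m-2)!$. The KN residues $R^0,\dots,R^{h-1}$ in the channel $(1\cdots m|m+1\cdots n)$ are linearly independent over $\CC(s^L,s^R,c)$. Every residue $R$ in this channel, of any $n$-point SSA and at any level, is
\begin{equation}
R=\sum_{M=0}^{h-1}b_M\,R^M_{m+1,n-m+1},
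\label{finite}
\end{equation}
where the $b_M$ are rational in $(s^L,s^R,c)$ and polynomial in the scalar products which involve polarizations.
\medskip

To prove this, we first note that the $h$ products $A_L^{(i)}A_R^{(j)}$ of left and right basis functions are linearly independent over $\CC(s^L,s^R,c)$. Given a relation, one applies the basis theorem at fixed generic $(s^R,c)$, and then again at fixed generic $(s^L,c)$. For a three-point side the only basis function is $1$.

Every SSA is a finite combination of shifted KN amplitudes, and each $F_M$ is a finite sum of monomials in the $x_j$ and $1/y_i$. By Eq.(\ref{res}) and the basis theorem, every residue has the form
\begin{equation}
R=\sum_{i,j}b_{ij}\,A_L^{(i)}A_R^{(j)}.
\label{bilinear}
\end{equation}
It remains to show that the $h\times h$ matrix of the coefficients of $R^0,\dots,R^{h-1}$ is invertible.

The entries of this matrix are polynomials in $c$. So it is enough to show this when all mixed invariants except $s_{2,m+1}$ vanish. In that case
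\begin{equation}
F_M=\frac{(-s_{2,m+1})_M}{M!}\left(\frac{x_2}{y_{m+1}}\right)^M.
\end{equation}
We drop the prefactors, take the hard limits in $s^L$ and $s^R$, and pass to the saddle bases. By Eq.(\ref{interp}), the matrix becomes the Vandermonde matrix of the $h$ quantities $x_2^{(\mu)}/y_{m+1}^{(\nu)}$. On a three-point side the corresponding coordinate is $1$.

If two of these quantities agree, then $x_2^{(\mu)}/x_2^{(\mu')}=y_{m+1}^{(\nu)}/y_{m+1}^{(\nu')}$. The two sides depend on disjoint sets of variables, so both are constant. Part (b) of the pair lemma then forces $\mu=\mu'$ and $\nu=\nu'$. The Vandermonde determinant is thus nonzero, which completes the proof.

In contrast to the iteration relation of \cite{LLY}, Eq.(\ref{finite}) holds after integration, and its length does not grow with the level. At seven points, for example, two levels determine all $R^M_{4,5}$ and six levels determine all $R^M_{3,6}$.

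\section{Algebraic relations between $n$-point SSA and the LSSA}

We now turn to nonlinear relations. We will use the Galois theory of difference equations in its Tannakian form \cite{Deligne,vdPS}. It applies over $\CC$ because a rational function invariant under all shifts is constant. The statement we need is the following.

(F4) To a module $U$ one associates a complex vector space $\omega U$ of the same dimension and a closed subgroup $G\subset GL(\omega U)$, its Galois group. Consider all modules obtained from $U$ by direct sums, tensor products, duals and subquotients. Then $\omega$ extends to an equivalence between these modules and the finite dimensional algebraic representations of $G$, compatible with all these operations. There are natural isomorphisms $U'\otimes_\FF\bar\FF\cong\omega U'\otimes_\CC\bar\FF$, compatible with tensor products. The Galois group of any such $U'$ is the image of $G$ in $GL(\omega U')$.

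\subsection{The $GL((n-3)!,\CC)$ group}

\textit{Galois theorem}: For every $n\geq4$, the Galois group $G$ of $V$ is $GL(r,\CC)$.
\medskip

We begin by extending the hard limit to subspaces. For a subspace $U\subset\FF^k$, let $\bar U\subset\bar\FF^k$ be the span of the hard limits of its bounded vectors. The bounded functions form a discrete valuation ring $\mathcal{O}$, and $U\cap\mathcal{O}^k$ is a direct summand of $\mathcal{O}^k$. Hence $\dim\bar U=\dim U$. Moreover, $\bar U$ is stable under $\operatorname{Gal}(\bar\FF/\FF)$, since it is spanned by vectors with entries in $\FF$.

We use the basis $A^{(j)}$ to apply this to $V$ and $\End V$. On $\End V$ the shifts act by $x\mapsto C_a\sigma_a(x)C_a^{-1}$. The hard limit of a submodule of $\End V$ is therefore stable under conjugation by all $\bar C_a$. The proof now has four steps, and we assume $n\geq5$ in the first three.

\textit{Step 1. For every $N\geq1$, $V$ is irreducible under the shifts in $N\ZZ^d$.} Let $U\subset V$ be stable under these shifts. Then $\bar U$ is stable under $\bar C_{Ne_{12}}$. The eigenvalues $(z_2^{(\mu)})^N$ of this matrix are distinct by part (b) of the pair lemma. So $\bar U$ is spanned by a subset of the saddle basis. By part (a), this subset is empty or the whole basis.

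It follows that any $x\in\End V$ fixed by $N\ZZ^d$ is a scalar. Indeed, its characteristic polynomial has constant coefficients, and its eigenspaces are stable.

\textit{Step 2. The Lie algebra $\fg$ of $G$ contains a nonzero nilpotent matrix.} Otherwise the identity component $G^0$ has no nontrivial unipotent element and is a torus. Its commutant in $\End(\omega V)$ then has dimension at least $r\geq2$, and $G$ acts on this commutant through the finite group $G/G^0$. By Lemma 1 of the appendix, the corresponding submodule of $\End V$ is spanned by elements fixed by some $N\ZZ^d$. This contradicts Step 1.

\textit{Step 3. $G$ contains $SL(r,\CC)$.} The subrepresentation $\fg\subset\End(\omega V)$ corresponds to a submodule $\mathfrak{h}\subset\End V$ which is closed under commutators. By (F4) and Step 2, $\mathfrak{h}\otimes\bar\FF$ contains a nonzero nilpotent matrix.

The subspaces which contain a nonzero nilpotent matrix form a closed subvariety of the Grassmannian. It is defined by homogeneous equations with constant coefficients in the Pl\"ucker coordinates, and these equations pass to the hard limit. So $\bar{\mathfrak{h}}$ also contains a nonzero nilpotent matrix. In particular, it does not consist only of diagonal matrices in the saddle basis.

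Let $E_{\mu\nu}$ be the matrix units in that basis. By Eq.(\ref{diag}), conjugation by $\bar C_a$ fixes the diagonal matrices and acts as
\begin{equation}
\bar C_aE_{\mu\nu}\bar C_a^{-1}=\chi_{\mu\nu}^a\,E_{\mu\nu},\qquad\mu\neq\nu.
\label{roots}
\end{equation}
By part (c) of the pair lemma, these characters of $\ZZ^d$ are distinct and nontrivial. So $\bar{\mathfrak{h}}$ contains at least one $E_{\mu\nu}$ with $\mu\neq\nu$. By part (a) it contains all of them, and since it is a Lie algebra it contains $sl(r)$.

The hard limit of $[\mathfrak{h},\mathfrak{h}]$ contains $[\bar{\mathfrak{h}},\bar{\mathfrak{h}}]=sl(r)$. Thus $\dim[\fg,\fg]\geq r^2-1$, and $\fg\supset sl(r,\CC)$.

\textit{Step 4. The group $\det G$ is infinite.} Otherwise some tensor power of $\wedge^rV$ has a nonzero invariant vector. This means that $(\det C_a)^N=g/\sigma_a(g)$ for some $N\geq1$ and $g\in\FF$. The hard limit gives $(\det\bar C_a)^N=1$. But for generic positive $s$ all saddles lie in the unit cube, so
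\begin{equation}
0<\det\bar C_{e_{12}}=\prod_\mu z_2^{(\mu)}<1.
\end{equation}
This contradiction completes the proof of the Galois theorem.

\subsection{Counting integrations}

To compare $V$ with other Euler integrals, we need an invariant which detects the number of integrations. Let $\CC[\sigma^{\pm1}]$ be the ring of shift operators with \textit{constant} coefficients, viewed as the coordinate ring of the torus $(\CC^\ast)^d$. The dimension of an ideal will mean the dimension of its zero set.

For a module $U$, let $U_{[q]}$ be the set of vectors annihilated by some ideal of dimension at most $q$. We define the \textit{support dimension} $\delta(U)$ to be the least $q\geq0$ such that $U_{[q]}$ spans $U$ over $\FF$. Lemma 2 of the appendix shows that $\delta$ does not increase on passing to subquotients, and that
\begin{equation}
\delta(\End U)\leq2\delta(U).
\label{End}
\end{equation}

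We first show that \textit{every generator of $\LL_q$ lies in a module $U$ of meromorphic functions with $\delta(U)\leq q$}. An exponential is an eigenfunction of all shifts, so $\delta=0$. The function $\Gamma(\lambda(s))$ is multiplied by rational functions under some $N\ZZ^d$, and it is invariant under a sublattice of rank at least $d-1$. So its translates span a module with $\delta\leq1$.

For $g(s)=E(\lambda(s))$, we choose $N$ such that the linear part of $\lambda$ maps $N\ZZ^d$ to integer vectors. Let $D$ be the dimension in (F3). For any $D+1$ vectors $a_i\in N\ZZ^d$, with images $b_i$, there is a nontrivial relation $\sum_ip_i(\nu)E(\nu+b_i)=0$ with polynomials $p_i$. We set $\nu=\lambda(s)+\epsilon v$ with generic $v$ and take the lowest power of $\epsilon$ which occurs in the $p_i$. This gives a nontrivial relation among the $g(s+a_i)$. So the translates of $g$ span a module.

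Each of the $d$ basic shifts in $N\ZZ^d$ inserts a rational function of $t_1,\dots,t_k$ into Eq.(\ref{Euler}). The Laurent polynomial relations among these $d$ functions annihilate $g$ and all its translates. They generate an ideal of dimension at most $k\leq q$, as required.

On the other hand, for $n\geq5$ the module $\End_0V$ of traceless endomorphisms satisfies
\begin{equation}
\delta(\End_0V)\geq2(n-3).
\label{lower}
\end{equation}
To see this, we choose a traceless matrix $x$ with constant entries which is not diagonal in the saddle basis. It exists because $r^2-1>r-1$. By Lemma 2, there is a polynomial $b\neq0$ such that $bx$ is annihilated by an ideal $I$ of dimension at most $\delta(\End_0V)$.

For $P=\sum P_a\sigma_a\in I$, we divide the equation $P(bx)=0$ by $b$ and take the hard limit to get
\begin{equation}
\sum_aP_a\,\bar C_ax\bar C_a^{-1}=0.
\end{equation}
Choose $\mu\neq\nu$ with $x_{\mu\nu}\neq0$ in the saddle basis. By Eq.(\ref{roots}), $P(\chi_{\mu\nu})=0$ for all $P\in I$. Since $\chi_{\mu\nu}$ has transcendence degree $2p$, the ideal $I$ has dimension at least $2p$. This proves Eq.(\ref{lower}).

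\subsection{The complete set of relations}

We now include all the orderings $\Delta_\rho$. With a fixed branch of $\ell^s$ on each simplex, we define the $r\times r$ matrix
\begin{equation}
\Pi_{\rho j}(s)=\int_{\Delta_\rho}d^pz\,\ell^s z_2^j,\qquad j=0,\dots,r-1.
\end{equation}
The remaining orderings reduce to these by the monodromy relations \cite{monodromy}.

Since $\dim V=r$, (F1) shows that all linear relations among the $\langle\varphi\rangle$ follow from Eq.(\ref{IBP}). They therefore hold on every $\Delta_\rho$, and each row of $\Pi$ transforms with the same matrices $C_a$. By Eq.(\ref{Laplace}), the matrix $\Pi_{\rho j}/\Pi_{\rho0}$ tends to the Vandermonde matrix $T$, so $\det\Pi\neq0$.

The determinant formula of Varchenko, Douai and Terao \cite{VDT} expresses $\det\Pi$ as a product of a rational function, exponentials, and Gamma functions of integer affine forms and their inverses. In particular $\det\Pi\in\LL_1$.

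\medskip
\textit{Completeness theorem}: Let $n\geq5$, and let $X$ be an $r\times r$ matrix of variables. A polynomial in $X$ with coefficients in $\LL_{n-4}$ vanishes at $X=\Pi$ if and only if it is divisible by $\det X-\det\Pi$. In particular, $A^{(0)},\dots,A^{(r-1)}$ are algebraically independent over $\LL_{n-4}$.
\medskip

To prove this, we take a relation and clear its denominators. Its coefficients then lie in the $\FF$-algebra $\mathcal{E}$ generated by finitely many modules $U_1,\dots,U_l$ of meromorphic functions with $\delta(U_i)\leq n-4$. We add to this list the one-dimensional modules spanned by $\det\Pi$ and by $1/\det\Pi$, for which $\End U_i=\FF$. By Eq.(\ref{End}), all modules in the list satisfy
\begin{equation}
\delta(\End U_i)<2(n-3).
\label{small}
\end{equation}

Let $G'$ be the Galois group of $V\oplus U_1\oplus\cdots\oplus U_l$, with Lie algebra $\fg'$. By the Galois theorem, $\fg'$ maps onto the simple Lie algebra $pgl(\omega V)$. Let $\mathfrak{n}_i$ be the kernel of the action of $\fg'$ on $\omega U_i$. Its image in $pgl(\omega V)$ is an ideal, so it is zero or everything.

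If this image were zero, the representation $pgl(\omega V)$ of $G'$ would be a quotient of $\fg'/\mathfrak{n}_i\subset\End(\omega U_i)$. By (F4), $\End_0V$ would be a subquotient of $\End U_i$. This contradicts Eq.(\ref{lower}) and Eq.(\ref{small}).

So every $\mathfrak{n}_i$ maps onto $pgl(\omega V)$. The same is then true of $[\mathfrak{n}_1,[\mathfrak{n}_2,\cdots\mathfrak{n}_l]]$, which lies in $\mathfrak{n}=\bigcap_i\mathfrak{n}_i$. It follows that $[\mathfrak{n},\mathfrak{n}]=sl(\omega V)$. We conclude that $G'$ contains a subgroup $S=SL(\omega V)$ which acts trivially on every $\omega U_i$.

We now consider the algebra
\begin{equation}
\mathcal{A}=\mathcal{E}[X]/(\det X-\det\Pi),
\end{equation}
where the shifts act on each row of $X$ by the matrices $C_a$. Evaluation at $X=\Pi$ commutes with the shifts. Its kernel $J\subset\mathcal{A}$ is a stable ideal with $J\cap\mathcal{E}=0$, and we have to show that $J=0$.

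All these spaces are unions of modules covered by (F4), so we may apply $\omega$. We get $\omega\mathcal{A}=\omega\mathcal{E}[X]/(\det X-\eta)$ for some $\eta\in\omega\mathcal{E}$. This element is invertible because $1/\det\Pi\in\mathcal{E}$. After dividing one row of $X$ by $\eta$, we obtain
\begin{equation}
\omega\mathcal{A}\cong\omega\mathcal{E}\otimes\CC[S],
\end{equation}
where $S$ acts only on the second factor, by right translation.

Let $\sum_ib_if_i(X)\in\omega J$, with $b_i\in\omega\mathcal{E}$ and linearly independent $f_i\in\CC[S]$. Since $\omega J$ is stable under $S$, we have an identity
\begin{equation}
\sum_ib_if_i(Xg)=\sum_ku_k(X)h_k(g),\qquad u_k\in\omega J,\quad h_k\in\CC[S].
\end{equation}
We substitute $g=X^{-1}g'$ with a constant $g'\in S$. Since $\omega J$ is an ideal, $\sum_ib_if_i(g')$ lies in $\omega J\cap\omega\mathcal{E}=0$. This holds for every $g'$, so all $b_i$ vanish and $J=0$.

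Finally, since $r\geq2$, a nonzero polynomial in one row of $X$ is not divisible by $\det X-\det\Pi$. This completes the proof.

Algebraic independence persists over the algebraic closure of $\LL_{n-4}$, and every $n$-point SSA is a linear form in the $A^{(j)}$ with algebraic coefficients. Hence \textit{every nonzero $n$-point SSA with $n\geq5$ is transcendental over $\LL_{n-4}$}. It has no finite expression in Euler integrals with fewer than $n-3$ integrations.

\subsection{Which residues are finite expressions in the LSSA}

We can now give the sharp form of the main result of \cite{LLY}. In the following, $\LL_q$ is formed with the coordinates $(s^L,s^R,c)$ on the pole.

\medskip
\textit{Lauricella criterion}: Let $R$ be a nonzero residue of any $n$-point SSA in the channel $(1\cdots m|m+1\cdots n)$, and let $q\geq1$. Then $R$ is algebraic over $\LL_q$ if and only if
\begin{equation}
q\geq\max(m-2,\ n-m-2).
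\label{criterion}
\end{equation}
In particular, $R$ has a finite expression in the LSSA if and only if $m\leq3$ and $n-m\leq3$.
\medskip

If Eq.(\ref{criterion}) holds, Eq.(\ref{bilinear}) is the required expression. For $m\leq3$ and $n-m\leq3$ it is a multiple of a product of at most two Beta functions.

Suppose instead that $q<m-2$. Let $\mathcal{M}$ be the field generated by $\LL_q$ and the $A_R^{(j)}$. We claim that the $A_L^{(i)}$ are algebraically independent over $\mathcal{M}$. A relation would involve finitely many generators. We could fix $(s^R,c)$ at a generic value, so that these generators remain defined and the relation remains nontrivial. The $A_R^{(j)}$ then become constants, and the other generators become generators of $\LL_q$ in the variables $s^L$. This contradicts the completeness theorem for $m+1\geq5$ points.

By Eq.(\ref{bilinear}), $R$ is a nonzero linear form in the $A_L^{(i)}$ with coefficients algebraic over $\mathcal{M}$. So it is transcendental over $\mathcal{M}$, and hence over $\LL_q$. The case $q<n-m-2$ is the same with left and right exchanged. This completes the proof.

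The criterion applies to every KN residue, because none of them vanishes. Indeed, $x_m=y_{n-1}=1$ in Eq.(\ref{res}), so the coefficient of $s_{m,n-1}^M$ in $R^M$ is $(-1)^MA_L^{(0)}A_R^{(0)}/M!$.

Thus $R^M_{3,3}$, $R^M_{3,4}$, $R^M_{4,3}$ and $R^M_{4,4}$, whose finite forms were found in \cite{LLY}, are the only KN residues which have one. The residues $R^M_{3,5}$ and $R^M_{5,3}$, and all residues with $n\geq7$, have none at any level $M$. This remains so if one also admits nonterminating Lauricella functions with constant arguments and any value of $K$.

\section{Conclusion}

In this paper, we have determined all algebraic relations among the $n$-point KN integrals. They follow from integration by parts, the monodromy relations and one determinant formula. The Galois group of the recurrence relations is $GL((n-3)!,\CC)$. At four points it is $GL(1,\CC)$, in agreement with the reduction of the LSSA to one amplitude.

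Moreover, we have shown that the KN residues at the lowest $(m-2)!(n-m-2)!$ levels determine all residues of all SSA in a given channel. We have also found the exact number of integrations which a residue requires. The Lauricella representation of \cite{LLY} is finite only for the four types of residues listed above.

The results depend only on the form of Eq.(\ref{KN}), so they also apply to the disk integrals of the massless open superstring \cite{MSS}. They concern identities in independent invariants, and they do not exclude simplifications on special kinematic loci such as the split factorizations discussed in \cite{AFR}.

Several questions remain. Does the completeness theorem hold on the locus where Gram determinants vanish, which matters for $n>27$ or in fewer dimensions? Does the Lauricella criterion still hold if nonterminating Lauricella functions may have arguments which depend on the kinematics? Is there a similar Galois group for string loop amplitudes?

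\appendix
\section{Two lemmas on difference modules}

In this appendix, we prove the two lemmas used in section V. Both use standard arguments, from \cite{vdPS} and from the theory of the Mellin transform \cite{LS} respectively.

\medskip
\textit{Lemma 1}: A module with finite Galois group is spanned by vectors fixed by $N\ZZ^d$, for some $N\geq1$.
\medskip

Let $H$ be the group. By (F4), the algebra of functions on $H$ corresponds to a commutative algebra $\mathcal{B}$ over $\FF$ with $\mathcal{B}\otimes\bar\FF\cong\bar\FF^{|H|}$, on which the shifts act by automorphisms. Thus $\mathcal{B}$ is a product of finite field extensions of $\FF$. The shifts permute its primitive idempotents, so some $N\ZZ^d$ fixes all of them.

Let $L$ be one of these fields. The normalization of $\CC^d$ in $L$ is a connected finite cover to which the translations in $N\ZZ^d$ lift. Its branch locus is a proper closed subvariety invariant under these translations. Every orbit of $N\ZZ^d$ is Zariski dense, so the branch locus is empty. Since $\CC^d$ is simply connected, $L=\FF$.

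Hence $\mathcal{B}$ is spanned by its idempotents. Every representation of $H$ is a quotient of a sum of copies of the regular one, so our module is a quotient of a sum of copies of $\mathcal{B}$. This proves Lemma 1.

\medskip
\textit{Lemma 2}: One has $\delta(U)\leq q$ if and only if for every $u\in U$ there is a polynomial $b\neq0$ with $bu\in U_{[q]}$. The invariant $\delta$ does not increase on passing to subquotients, and
\begin{equation}
\delta(U\otimes U')\leq\delta(U)+\delta(U'),\qquad\delta(U^\ast)\leq\delta(U).
\label{delta}
\end{equation}

The set $U_{[q]}$ is closed under addition, by taking intersections of ideals. Let $s_\alpha$ be one of the invariants and $\sigma_\alpha$ its unit shift. For $P\in\CC[\sigma^{\pm1}]$ we have
\begin{equation}
P\,s_\alpha=s_\alpha P+\sigma_\alpha\frac{\partial P}{\partial\sigma_\alpha}.
\end{equation}
So if $I$ annihilates $u$, then $I^2$ annihilates $s_\alpha u$. Hence $U_{[q]}$ is closed under multiplication by polynomials. The first statement follows by clearing denominators, and it implies the statement on subquotients.

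Suppose that $I$ annihilates $u$ and $I'$ annihilates $u'$. Then $u\otimes u'$ is annihilated by the kernel of the homomorphism
\begin{equation}
\CC[\sigma^{\pm1}]\to\CC[\sigma^{\pm1}]/I\otimes\CC[\sigma^{\pm1}]/I',\qquad\sigma_a\mapsto\sigma_a\otimes\sigma_a.
\end{equation}
The zero set of this kernel is the closure of the product, in the torus, of the zero sets of $I$ and $I'$. This gives the first inequality in Eq.(\ref{delta}).

For the second, let $\mathcal{D}$ be the ring generated by $\CC[s]$ and the shifts. It is the ring of algebraic differential operators on the torus, with $s_\alpha=-\sigma_\alpha\partial/\partial\sigma_\alpha$. Let $\mathcal{D}_\FF$ be its localization at the nonzero polynomials in $s$.

We choose a basis of $U$ annihilated by one ideal $I$ of dimension at most $\delta(U)$. It generates a $\mathcal{D}$-module $\mathcal{U}\subset U$ which is supported on the zero set of $I$ and whose localization is $U$. For finitely generated modules, $\operatorname{Ext}$ commutes with localization, both on the torus and in $s$. So the right module $\operatorname{Ext}^d_{\mathcal{D}}(\mathcal{U},\mathcal{D})$ is supported on the same set, which means that each of its elements is annihilated by a power of $I$. Its image spans $\operatorname{Ext}^d_{\mathcal{D}_\FF}(U,\mathcal{D}_\FF)$ over $\FF$.

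To calculate the latter, we use the free resolution of $U$ given by the Koszul complex on $\mathcal{D}_\FF\otimes_\FF U$ for the $d$ commuting operators
\begin{equation}
D\otimes u\mapsto D\sigma_\alpha^{-1}\otimes\sigma_\alpha u-D\otimes u.
\end{equation}
The top cohomology of the dual complex is $U^\ast$, with the right action $\phi\cdot\sigma_a=\sigma_{-a}\phi$. Thus $U^\ast$ is spanned by vectors annihilated by powers of the image of $I$ under $\sigma_a\mapsto\sigma_{-a}$. This ideal has the same dimension as $I$. This completes the proof of Lemma 2, and Eq.(\ref{End}) follows from $\End U=U\otimes U^\ast$.

\begin{thebibliography}{99}
\bibitem{Gross} D. J. Gross, Phys. Rev. Lett. 60 (1988) 1229.
\bibitem{LLY1} S.-H. Lai, J.-C. Lee and Y. Yang, JHEP 11 (2016) 062.
\bibitem{LLY2} S.-H. Lai et al., JHEP 09 (2017) 130; S.-H. Lai, J.-C. Lee and Y. Yang, Nucl. Phys. B 941 (2019) 53.
\bibitem{LLY} S.-H. Lai, J.-C. Lee and Y. Yang, ``Residues of bosonic string scattering amplitudes and the Lauricella functions'', arXiv:2109.08601.
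\bibitem{LLY3} S.-H. Lai, J.-C. Lee and Y. Yang, ``The exact $SL(K+3,\CC)$ symmetry of string theory'', arXiv:2108.06326.
\bibitem{Aomoto} K. Aomoto, J. Math. Soc. Japan 39 (1987) 191.
\bibitem{MSS} C. R. Mafra, O. Schlotterer and S. Stieberger, arXiv:1106.2645 and arXiv:1106.2646.
\bibitem{Mizera} S. Mizera, JHEP 08 (2017) 097.
\bibitem{KS} X. Kervyn and S. Stieberger, ``Resurgence of high-energy string amplitudes'', arXiv:2604.07444.
\bibitem{MPR} A. Morozov, K. Pushkin and M. Reva, ``Towards equations for string amplitudes'', arXiv:2607.00071.
\bibitem{MT} S.-J. Matsubara-Heo and S. Telen, ``Twisted cohomology and likelihood ideals'', arXiv:2301.13579.
\bibitem{AFR} N. Arkani-Hamed, C. Figueiredo and G. N. Remmen, ``Open string amplitudes: singularities, asymptotics, and new representations'', arXiv:2412.20639.
\bibitem{GJK} H. Gomez, R. Lipinski Jusinskas and S. P. Kashyap, ``A field-inspired derivation of open string amplitudes'', arXiv:2608.02754.
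\bibitem{Wimp} J. Wimp, ``Irreducible recurrences and representation theorems for ${}_3F_2(1)$'', Comput. Math. Appl. 9 (1983) 669.
\bibitem{EI} A. Ebisu and K. Iwasaki, ``Three-term relations for ${}_3F_2(1)$'', J. Math. Anal. Appl. 463 (2018) 593.
\bibitem{LS} F. Loeser and C. Sabbah, Comment. Math. Helv. 66 (1991) 458.
\bibitem{GL} O. Gabber and F. Loeser, Duke Math. J. 83 (1996) 501.
\bibitem{Katz} N. M. Katz, \textit{Exponential Sums and Differential Equations}, Princeton University Press (1990).
\bibitem{FFK} A. Forey, J. Fres\'an and E. Kowalski, arXiv:2109.11961; ``Sidon sets in algebraic geometry'', arXiv:2301.12878.
\bibitem{Kramer} T. Kr\"amer, ``Characteristic cycles and the microlocal geometry of the Gauss map, I'', arXiv:1604.02389.
\bibitem{BVZ} M. Bocardo-Gaspar, W. Veys and W. A. Z\'u\~niga-Galindo, ``Meromorphic continuation of Koba-Nielsen string amplitudes'', arXiv:1905.10879.
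\bibitem{CHY} F. Cachazo, S. He and E. Y. Yuan, Phys. Rev. D 90 (2014) 065001.
\bibitem{Deligne} P. Deligne, ``Cat\'egories tannakiennes'', in \textit{The Grothendieck Festschrift II}, Birkh\"auser (1990); P. Deligne and J. S. Milne, ``Tannakian categories'', Lecture Notes in Math. 900, Springer (1982).
\bibitem{vdPS} M. van der Put and M. F. Singer, \textit{Galois Theory of Difference Equations}, Lecture Notes in Math. 1666, Springer (1997).
\bibitem{monodromy} N. E. J. Bjerrum-Bohr, P. H. Damgaard and P. Vanhove, Phys. Rev. Lett. 103 (2009) 161602; S. Stieberger, arXiv:0907.2211.
\bibitem{VDT} A. N. Varchenko, Math. USSR Izv. 35 (1990) 543; A. Douai and H. Terao, ``The determinant of a hypergeometric period matrix'', Invent. Math. 128 (1997) 417.
\end{thebibliography}
\end{document}
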